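\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\M}{\mathcal M}
\newcommand{\bH}{\mathbb H^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\tilde}{\widetilde}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolization: the sharp genus growth]{Hyperbolization of infinite-type 3-manifolds:\\ the sharp genus growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} Let $M$ be an open 3-manifold exhausted by compact hyperbolizable submanifolds $M_n$ with incompressible boundary. When the components of $\partial M_n$ have bounded genus, Cremaschi proved that $M$ is hyperbolizable exactly when it has no doubly peripheral annulus. We determine how fast the genus $g_n$ may grow. For exhaustions without redundancy, the criterion holds whenever $\sum 1/g_n=\infty$, and it fails for every nondecreasing sequence with $\sum 1/g_n<\infty$.\par}

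\section*{Introduction}

All 3-manifolds below are orientable and irreducible. Such a manifold is \emph{hyperbolizable} if its interior carries a complete hyperbolic metric. For finitely generated fundamental groups, Geometrization and Tameness \cite{Ag,CG} say which manifolds are hyperbolizable. In the infinitely generated case, hyperbolic metrics on certain infinite gluings were found by Souto and Stover \cite{SS} and by Brock, Minsky, Namazi and Souto \cite{BMNS}. Answering a question of Agol, Cremaschi \cite{Cr1,Cr2} showed that hyperbolizability is not detected by the finitely generated covers, even in the absence of divisible elements.

Following \cite{Cr3}, let $\M$ be the class of open 3-manifolds $M=\bigcup M_n$, where $M_n\subset\Int M_{n+1}$ is compact, connected and hyperbolizable and $\partial M_n$ is incompressible in $M$. The subclass $\M^B$ is defined by asking for a bound, independent of $n$, on the genus of the components of $\partial M_n$.

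A \emph{product} in $M$ is a proper $\pi_1$-injective embedding of $F\times[0,\infty)$, with $F$ a compact connected surface. A \emph{half-cylinder} is a proper $\pi_1$-injective map of $S^1\times[0,\infty)$. It is \emph{peripheral} unless it is properly homotopic to $c\times[0,\infty)$ for some product $F\times[0,\infty)$ and some closed curve $c\subset F$ not homotopic into $\partial F$. A proper $\pi_1$-injective map $S^1\times\R\to M$ is \emph{essential} if there is a compact set off which no compactly supported homotopy can move it. It is a \emph{doubly peripheral annulus} if it is essential and both of its halves are peripheral. In \cite{Cr3} this notion is phrased in the maximal bordification $\overline M$, whose boundary consists of the surfaces at infinity of the products. We have read it in the interior and will not need $\overline M$.

The main theorem of \cite{Cr3} says that $M\in\M^B$ is hyperbolizable if and only if it has no doubly peripheral annulus. We know of no extension to unbounded genus. Our aim is to find the exact growth rate up to which the statement is true.

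Repeating each $\partial M_n$ many times slows the growth of the genus at will, so redundancy has to be excluded first. We call the exhaustion \emph{reduced} if, for every $n$:
\begin{itemize}
\item[(R1)] no component of $\overline{M\setminus M_n}$ is compact;
\item[(R2)] if a connected $\pi_1$-injective subsurface $F\subset\partial M_n$ with $\chi(F)<0$ is homotopic in $\overline{M\setminus M_n}$ into $\partial M_{n+1}$, then it is homotopic there into $\partial M_m$ for all $m>n$.
\end{itemize}
Every exhaustion becomes reduced after we fill in compact complementary components and pass to a subsequence (Lemma \ref{reduced}). For an end $e$ of $M$, let $g_n(e)$ be the largest genus of a boundary component of the component of $\overline{M\setminus M_n}$ that contains $e$. We write $\M^D$, with $D$ for divergent, for the class of $M\in\M$ having a reduced exhaustion such that
\begin{equation}\tag{$*$}\label{div}
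\sum_n\frac1{g_n(e)}=\infty\qquad\text{for every end $e$ of $M$.}
\end{equation}
Thus $\M^B\subset\M^D$, and genus of order $n\log n$ is allowed. We prove:

\begin{mainthm}\label{main}
A manifold in $\M^D$ is hyperbolizable if and only if it has no doubly peripheral annulus.
\end{mainthm}

No faster growth can be allowed. In particular, Cremaschi's criterion is false in $\M$.

\begin{mainthm}\label{sharp}
Let $2\le g_1\le g_2\le\cdots$ be integers with $\sum1/g_n<\infty$. There is a hyperbolizable $M\in\M$ that has a doubly peripheral annulus and a reduced exhaustion in which all components of $\partial M_n$ have genus at most $g_n$.
\end{mainthm}

Part of the existence proof needs no assumption on the genus.

\begin{mainthm}\label{embed}
If $M\in\M$ has no doubly peripheral annulus, then $M$ embeds in a complete hyperbolic 3-manifold by a homotopy equivalence.
\end{mainthm}

Outside $\M^D$, we do not know whether every manifold as in Theorem \ref{embed} is itself hyperbolizable.

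\medskip
\noindent\textbf{Overview of the paper:} Section \ref{background} lists the results that we quote. Section \ref{examples} introduces the tree dual to the exhaustion and proves Theorem \ref{sharp} with infinite books of $I$-bundles. In Section \ref{topology} we drill a knot out of every window that joins $\partial M_n$ to $\partial M_{n+1}$. The resulting manifold $M^+$ is covered by $M$, so it is enough to hyperbolize $M^+$. This replaces the bordification, characteristic submanifold and pared structure of \cite{Cr3}.

Section \ref{proof} proves Theorems \ref{main} and \ref{embed}. We obtain the holonomy as an algebraic limit, by the scheme of \cite{SS,Cr3}. From \cite{Cr3} we also take the ideas of producing a bi-infinite annulus by a diagonal argument, and of embedding $M_n$ by means of Johannson's theorem and least area surfaces. There the genus bound enters through surfaces of bounded area. Here both directions come from one estimate on the sphere at infinity, in the spirit of the classical length--area criteria for parabolic type: passing a surface of genus $g$ increases the logarithm of a certain conformal radius by at least a constant times $1/g$.

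\section{Background and conventions}\label{background}

\subsection{Notation and conventions}
The \emph{gaps} are $X_0=M_1$ and $X_n=\overline{M_{n+1}\setminus M_n}$. Incompressible surfaces are two-sided and have no sphere or disc components. The \emph{lids} of an $I$-bundle are the components of its $\partial I$-bundle. Kleinian groups are torsion-free, with limit set $\Lambda$ and domain of discontinuity $\Omega$. Diameters in $\CC$ are spherical. The trivial group counts as cyclic.

\subsection{Some 3-manifold topology}
Let $X$ be compact with nonempty incompressible boundary.

\smallskip\noindent\textbf{(T1)} (Waldhausen \cite[\S\S3, 5, 7]{Wa}; see also \cite[Ch.~10]{He}.) If a closed surface group has finite index in $\pi_1X$, or preserves two boundary planes of $\tilde X$, then $X$ is an $I$-bundle over a closed surface. A compact core with incompressible boundary in a tame manifold has product complement. Homotopic closed connected incompressible surfaces are ambient isotopic. If $X$ is not an $I$-bundle, a homeomorphism of $X$ homotopic to the identity is isotopic to it. A connected incompressible surface in $F\times I$ that misses the lids is isotopic to a level surface, or is an annulus parallel into $\partial F\times I$.

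\smallskip\noindent\textbf{(T2)} (Jaco--Shalen \cite{JS}, Johannson \cite{Jo}.) Let $X$ be hyperbolizable. Its characteristic submanifold $\Sigma(X)$ consists of solid tori, thickened tori containing the tori of $\partial X$, and $I$-bundles over surfaces with $\chi<0$. Only the last will be called \emph{windows}. Essential annuli and $I$-bundles are homotopic into $\Sigma(X)$, and embedded ones are isotopic to unions of fibres. Hence, if the common stabilizer of two boundary planes of $\tilde X$ is non-abelian, it preserves a lifted window joining them. Among embedded essential annuli that miss the tori of $\partial X$, finitely many isotopy classes fail to lie in a window, and finitely many have a prescribed boundary curve. A homotopy equivalence between two such manifolds can be homotoped to restrict to a homeomorphism between the complements of the characteristic submanifolds.

\smallskip\noindent\textbf{(T3)} (Freedman--Hass--Scott, Bonahon.) Let $f$ be a map of a closed surface $S$ into a 3-manifold, homotopic to an incompressible embedding with no two components parallel. Then $f$ is homotopic to an embedding into any given neighbourhood of $f(S)$. This is the embeddedness and disjointness of least area surfaces \cite[\S\S5, 6]{FHS}, for a metric made large outside the neighbourhood; compare \cite[Thm.~3.1]{BS}.

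\smallskip\noindent\textbf{(T4)} (Myers \cite[Thm.~6.1]{My}.) A compact 3-manifold without boundary spheres contains a \emph{simple} knot: one whose exterior is irreducible, has incompressible boundary, and has no essential annulus or torus.

\subsection{Some Kleinian groups}
We use Thurston's theorem that $X$ is hyperbolizable if $\chi(X)<0$ and its incompressible tori are boundary parallel \cite{Ka}, together with the following results.

\smallskip\noindent\textbf{(K1)} (Thurston \cite[Thm.~0.1]{Th3}; see \cite[Thm.~2.7]{BBCM}.) Let $X$ be hyperbolizable and $R$ a component of $X\setminus\Sigma(X)$. The restrictions to $\pi_1R$ of the discrete faithful representations of $\pi_1X$ are bounded up to conjugacy. This is the first assertion of Thurston's theorem; the counterexample in \cite{Oh} concerns only the second.

\smallskip\noindent\textbf{(K2)} (Bers \cite{Be}.) If a non-elementary Kleinian group $\Gamma$ has $r$ generators, then $\Omega/\Gamma$ has hyperbolic area at most $4\pi(r-1)$.

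\smallskip\noindent\textbf{(K3)} (Bonahon \cite{Bo}, Thurston \cite{Th}.) Let $S\subset\bH/\Gamma$ be a closed surface of genus at least two whose inclusion is a homotopy equivalence, and fix a side of $S$. The cusps on that side correspond to the components of a multicurve $\mu\subset S$. Once the cusps are removed, the ends on that side correspond to the pieces $F$ of $S$ cut along $\mu$. Each end has a neighbourhood $F\times[0,\infty)$ and is geometrically finite or degenerate. The components of $\Omega$ on that side correspond to, and are equivariantly homeomorphic to, the lifts $\tilde F\subset\tilde S$ of the interiors of the geometrically finite pieces. The convex core minus the cusps is the union of a compact set and neighbourhoods of all the degenerate ends.

\smallskip\noindent\textbf{(K4)} (Covering theorem \cite{Th,Ca}.) If moreover $\Gamma$ lies in a Kleinian group $G$ and is not a virtual fibre group of $G$, then $\bH/\Gamma\to\bH/G$ is finite-to-one, and hence proper, on a neighbourhood of each degenerate end.

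\section{Examples and basic results}\label{examples}

\subsection{Reduced exhaustions}

\begin{lem}\label{reduced}
Every $M=\bigcup M_n\in\M$ has a reduced exhaustion whose boundary surfaces are among the components of the $\partial M_n$.
\end{lem}

\begin{proof}
Adding to each $M_n$ its compact complementary components gives (R1). For $m>n$, consider the windows of $\overline{M_m\setminus M_n}$ joining $\partial M_n$ to $\partial M_m$, and let $W_{n,m}$ be the union of their lids on $\partial M_n$. By (T2), a surface $F$ as in (R2) is homotopic in $\overline{M\setminus M_n}$ into $\partial M_m$ exactly when it is isotopic into $W_{n,m}$. So $W_{n,m}$ decreases with $m$, up to isotopy. At a strict decrease, either $|\chi|$ drops, or it is unchanged and the number of boundary circles, which is at most $3|\chi|$, grows. Hence $W_{n,m}$ is constant for $m\ge m(n)$. Take a subsequence with $n_{i+1}\ge m(n_i)$.
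\end{proof}

From now on exhaustions are reduced. Suppose that infinitely many $M_n$ are $I$-bundles, or that infinitely many have only torus boundary. Then $M\cong\Int M_n$ for some $n$, by (T1). So $M$ is hyperbolizable, no half-cylinder is peripheral, and there is nothing to prove. We therefore assume that \emph{no $M_n$ is an $I$-bundle and each has $\chi(M_n)<0$}.

\subsection{The tree of walls}
Let $G=\pi_1M$. Choose nested components $\tilde M_n\subset\tilde M$ of the preimages of the $M_n$, with stabilizers $G_n$. A \emph{wall of level $n$} is a component $P$ of the preimage of $\partial M_n$, and $g(P)$ is the genus of the surface it covers. It cuts $\tilde M$ into two closed half-spaces. The \emph{inner} one contains the adjacent lift of $M_n$, and the other is \emph{outer}. The walls are the edges of a $G$-tree $T$, whose vertices are the lifts of the components of the gaps. Levels of adjacent walls differ by at most one.

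If $g(P)\ge2$, two elements fixing $P$ \emph{cross in $P$} if their axes meet transversally, for a hyperbolic metric on the surface. Crossing elements do not commute. Pairs of fixed points are dense among pairs of limit points of a non-elementary Fuchsian group. So every non-abelian subgroup contains a crossing pair, and a subgroup that contains $\gamma$ and has limit points on both sides of its axis contains an element crossing $\gamma$.

\begin{lem}\label{tree}
\begin{enumerate}
\item[(a)] Each torus of $\partial M_n$ bounds a copy of $T^2\times[0,\infty)$. Each $\Z^2\subset G$ fixes a wall.
\item[(b)] Distinct walls of one level have non-commensurable stabilizers, and $G_k$ fixes no wall of level $\ge k$.
\item[(c)] Let $\beta,\gamma$ cross in a wall $P$ at a vertex $v$, and let each fix another wall at $v$. Then these two walls coincide, $\beta$ and $\gamma$ cross in that wall, and both preserve a lifted window joining it to $P$.
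\item[(d)] The walls fixed by a non-abelian subgroup form a path in $T$. If this path contains adjacent walls $Q,Q'$ of levels $n,n+1$, it contains an infinite ray beginning with $Q,Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because the $M_m$ are atoroidal. If two walls of level $n$ had commensurable stabilizers, (T1) would make $M_n$ or a component of its complement a compact $I$-bundle. If $G_k$ fixed a wall of level $\ge k$, it would fix a boundary plane of $\tilde M_k$, and $M_k$ would be an $I$-bundle. This proves (b).

For (c), by (T2) each of $\beta,\gamma$ preserves a lifted component of the characteristic submanifold joining $P$ to its other wall. The two components meet $P$ in connected sets invariant under $\beta$ and $\gamma$ respectively. These sets intersect, so the components are equal. The stabilizer of this component is non-abelian, so it is a lifted window. It has exactly two lids, which are equivariantly homeomorphic.

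For (d), applying (c) to a crossing pair excludes branching. By (T2) the subgroup preserves a lifted window from $Q$ to $Q'$. By (R2) it then fixes walls of arbitrarily high level on the outer side of $Q$.
\end{proof}

An end $\xi$ of $T$ is \emph{escaping} if the levels tend to infinity along a ray to $\xi$. It is \emph{toral} if the walls on this ray eventually cover tori. For escaping $\xi$ and large $n$, let $P_n$ be the \emph{last} wall of level $n$ on the ray, and put
\[
H_n=\text{the outer side of }P_n,\qquad \Gamma_n=\operatorname{Stab}(P_n),\qquad J_n=\Gamma_n\cap\Gamma_{n+1}.
\]
The wall after $P_n$ has level $n+1$ and is fixed by $J_n$. The ray projects to an end $e$ of $M$ with $g(P_n)\le g_n(e)$. So \eqref{div} implies
\begin{equation}\label{divray}
\sum_n 1/g(P_n)=\infty .
\end{equation}
If $m>n$ and $\alpha\in\Gamma_m\setminus\Gamma_n$, then $P_n$ and $\alpha P_n$ are distinct and equidistant from $P_m$. Their inner sides do not contain $P_m$, and therefore
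\begin{equation}\label{disjoint}
\text{the inner sides of $P_n$ and $\alpha P_n$ are disjoint.}
\end{equation}

\subsection{Infinite books of $I$-bundles}
Take summable numbers $w_j>0$ indexed by $\Z\cup\{*\}$. Choose disjoint intervals $[y_j-2w_j,y_j+2w_j]$. Those with $j\in\Z$ should lie in increasing order in a bounded interval, and the remaining one to the right of it. Remove from the upper half-plane $\mathbb H^2$ the open half-discs of centre $y_j$ and radius $w_j$. What is left is a surface $D$ bounded by geodesics $\ell_j\cong\R$.

Let $p=(p_1,p_2,\dots)$ be positive integers. Let $F_j$ be a compact surface with one boundary circle, of genus one for $j\in\{0,*\}$ and of genus $p_{|j|}$ otherwise. Define $B(p)$ by gluing each \emph{page} $F_j\times\R$ to $S^1\times D$ along $S^1\times\ell_j$.

Exhaust $D$ by discs $D_n$ that meet $\partial D$ in the segments $[-n,n]$ of $\ell_*,\ell_{-n},\dots,\ell_n$. Let $M_n$ be the union of $S^1\times D_n$ and the corresponding pieces $F_j\times[-n,n]$. These are books of $I$-bundles, which are hyperbolizable with incompressible boundary (see \cite{AC}). They show that $B(p)$ lies in $\M$ and depends only on $p$.

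The complement of $M_n$ has a product component between any two consecutive pages $F_j,F_{j+1}$. It has two further components, each bounded by a surface $F_{\pm n}\cup F_*$, and these define two ends $e_\pm$. The part of $X_n$ in either of them is a book with three pages. Its windows from $\partial M_n$ to $\partial M_{n+1}$ are $F_{\pm n}\times I$ and $F_*\times I$, and both continue to infinity. So the exhaustion is reduced. We have $g_n(e_\pm)=p_n+1$, and $g_n(e)$ is eventually constant for all other ends.

Let $\ell\subset D$ be a proper line from $e_-$ to $e_+$. The annulus $S^1\times\ell$ is essential because it joins distinct ends. Its core is boundary parallel in every window that contains it. By Lemma \ref{tree}(c) and Lemma \ref{dictionary} below, it is doubly peripheral.

\begin{prop}\label{book}
If $\sum1/p_j<\infty$, then $B(p)$ is hyperbolizable.
\end{prop}

\begin{proof}
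This is a Klein--Maskit combination, which we describe as a gluing. Put $d_j=|\chi(F_j)|$ and $w_j=1/d_j$; the $w_j$ are summable. Since $d_j$ is odd, a $d_j$-cycle is conjugate to its square and so is a commutator. Thus a once-punctured hyperbolic torus has a cover $S_j$ of degree $d_j$ with one cusp. An embedded horocycle of length one lifts to an embedded horocycle of length $1/w_j$, which cuts off a copy of $F_j$.

View $S^1\times\mathbb H^2$ as $\bH/\langle z\mapsto z+1\rangle$. In the Fuchsian manifold $S_j\times\R$, the complement of $F_j\times\R$ is isometric to the part of $S^1\times\mathbb H^2$ over the outside of the $j$th half-disc. So the metrics on the pages and on $S^1\times D$ fit together. The pages are at distance at least $\log2$ from each other. A path of finite length therefore eventually stays in $S^1\times D$, or in a closed neighbourhood of one page. Both are complete, so $B(p)$ is complete.
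\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $M=B(p)$ with $p_j=\lfloor g_j/2\rfloor$. Each component of $\partial M_n$ has genus at most $2p_n\le g_n$.
\end{proof}

Together with Theorem \ref{main}, the proposition classifies these examples.

\begin{cor}
The manifold $B(p)$ is hyperbolizable if and only if $\sum1/p_j<\infty$.
\end{cor}

\section{Topological constructions}\label{topology}

\subsection{Products and peripheral half-cylinders}
For $n\ge1$, let $\Phi_n\cong W_n\times I$ be the union of the windows of $X_n$ that join $\partial M_n$ to $\partial M_{n+1}$, with bottom $W_n\subset\partial M_n$. The next lemma is a form, for reduced exhaustions, of the standard position for products in \cite{Cr3}.

\begin{lem}\label{stairs}
The characteristic submanifolds of the gaps can be chosen so that there are submanifolds $V_n\cong W_n\times I$ with the following properties.
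\begin{enumerate}
\item[(i)] $V_n$ has bottom $W_n$, lies in $X_n\cup X_{n+1}$ and misses $\partial M_{n+2}$.
\item[(ii)] Each component of $V_n$ meets $\partial M_{n+1}$ in level surfaces. The parts below the first of these form $\Phi_n$.
\item[(iii)] The top of $V_n$ lies in $W_{n+1}$, and the $V_n$ are otherwise disjoint.
\end{enumerate}
In particular, each component of $\Phi_n$ extends to a product in $\overline{M\setminus M_n}$.
\end{lem}

\begin{proof}
Suppose that $\Sigma(X_n)$ has been chosen. Let $U_n$ be the union of the windows of $X_n\cup X_{n+1}$ joining $\partial M_n$ to $\partial M_{n+2}$. Isotope it to meet $\partial M_{n+1}$ minimally. By (T1) the intersection consists of level surfaces, which cut $U_n$ into essential $I$-bundles in the two gaps. Isotope the pieces in $X_n$ to sub-bundles of $\Sigma(X_n)$. By (R2) the bottom of $U_n$ is isotopic to all of $W_n$, so we may take the first pieces to be $\Phi_n$. Now choose $\Sigma(X_{n+1})$ to contain the pieces in $X_{n+1}$ as sub-bundles. The last pieces lie in $\Phi_{n+1}$; remove them from $U_n$ to get $V_n$.

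Every piece of $V_n$ outside $\Phi_n$ lies in a window with all its lids on $\partial M_{n+1}$. So different $V_n$ use different windows, and (iii) follows.
\end{proof}

Let $a$ be a half-cylinder. Lift it to $\tilde M$, and let $\gamma$ be the deck transformation given by its core. For each $n$, a tail of the lift lies in one component $Y_n$ of the preimage of $M\setminus M_n$. If $\gamma\in G_k$, then $\gamma$ fixes the shortest path in $T$ from $\tilde M_k$ to each $Y_n$ with $n>k$. These paths form a ray to an escaping end $\xi$. Conversely, $\xi$ determines the $Y_n$.

\begin{lem}\label{dictionary}
The pair $(\gamma,\xi)$ determines $a$ up to proper homotopy. The half-cylinder $a$ is peripheral if and only if $\xi$ is not toral and no element of $G$ crosses $\gamma$ in all the walls of a ray to $\xi$. A proper $\pi_1$-injective annulus is essential if and only if the two halves of a lift give different ends of $T$.
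\end{lem}

\begin{proof}
The $Y_n$ are contractible. So the inclusions $Y_{n+1}/\langle\gamma\rangle\subset Y_n/\langle\gamma\rangle\subset\tilde M/\langle\gamma\rangle$ are homotopy equivalences. Hence a proper homotopy between two half-cylinders with the same pair can be built one $Y_n$ at a time. For the same reason, an annulus can be moved off $M_n$ exactly when both tails of its lift lie in the same $Y_n$. This proves the first and last claims.

Suppose $a=c\times[0,\infty)$ in a product $F\times[0,\infty)$, with $c$ not homotopic into $\partial F$. Then $\pi_1F$ fixes a ray to $\xi$. If $F$ is a torus, $\xi$ is toral. Otherwise $F$ is hyperbolic, and there is $\beta\in\pi_1F$ whose axis $\tilde b$ meets the axis $\tilde c$ of $\gamma$ in one point $x$. Let $P$ be a wall far out on the ray, in general position. It meets $x\times[0,\infty)$ an odd number of times. So the 1-manifolds $P\cap(\tilde b\times[0,\infty))$ and $P\cap(\tilde c\times[0,\infty))$ meet an odd number of times. They are cocompact under $\beta$ and $\gamma$ respectively, so $\beta$ crosses $\gamma$ in $P$.

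Conversely, if $\xi$ is toral then $a$ is not peripheral, by Lemma \ref{tree}(a). Suppose that $\beta$ crosses $\gamma$ along a ray to $\xi$. By Lemma \ref{tree}(c), for large $n$ both preserve a lifted component $\tilde F\times I$ of $\Phi_n$ with bottom in $P_n$. As it is crossed, $\gamma$ is not homotopic into $\partial F$. Lemma \ref{stairs} extends $F\times I$ to a product, whose lift defines an end of $T$ on the outer side of $P_n$. The group $\langle\beta,\gamma\rangle$ fixes a ray to this end, so the end is $\xi$ by Lemma \ref{tree}(d). By the first claim, $a$ is not peripheral.
\end{proof}

\subsection{Isotopies and engulfing}
The first lemma is the usual monotone union argument; compare \cite{Br}.

\begin{lem}\label{engulf}
Let $U$ be an open subset of a manifold $Y$. Suppose that for all compact $K_0\subset U$ and $K\subset Y$ some homeomorphism $h$ of $Y$ is the identity on $K_0$ and has $K\subset h(U)$. Then $U\cong Y$.
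\end{lem}

\begin{proof}
Exhaust $U$ and $Y$ by compact sets $A_i$ and $K_i$. Suppose we have a homeomorphism $f_i$ of $Y$ and a compact set $B_i\subset U$. Choose $h$ equal to the identity on $B_i$ with $f_i^{-1}(K_{i+1})\subset h(U)$. Put $f_{i+1}=f_ih$ and $B_{i+1}=B_i\cup A_{i+1}\cup f_{i+1}^{-1}(K_{i+1})$. The $f_i$ stabilize on compact subsets of $U$, and the limit is a homeomorphism onto $Y$.
\end{proof}

Let $Y$ be an open 3-manifold whose fundamental group is identified with a subgroup of $G$ containing $G_k$. A map $M_k\to Y$ is \emph{marked} if it induces the inclusion, up to conjugation in $\pi_1Y$.

\begin{lem}\label{isotopy}
Two marked embeddings $M_k\to Y$ differ by a compactly supported ambient isotopy. If $\psi$ is a marked embedding and $\psi|_{\partial M_k}$ is homotopic into an open set $U$, then such an isotopy takes $\psi(\partial M_k)$ into $U$.
\end{lem}

\begin{proof}
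By Lemma \ref{tree}(b), the groups of the components of $\partial M_k$ are self-normalizing, and none is conjugate into another. So two embeddings of $\partial M_k$ in the marked homotopy class can be made equal by applying (T1) to one component at a time, in the complement of the earlier ones. With (T3) this gives the second claim.

For the first, we may now assume that $\psi$ and $\psi'$ agree on $\partial M_k$. Their images are compact regions with the same boundary in a connected open manifold, so they are equal. Take a basepoint on a component $S$ of $\partial M_k$ of genus at least two. Then $\psi^{-1}\psi'$ acts on $G_k$ as conjugation by an element centralizing $\pi_1S$, which is trivial. By (T1), $\psi^{-1}\psi'$ is isotopic to the identity.
\end{proof}

\subsection{Drilling the windows}
Choose a simple knot in each component of each $\Phi_n$. Let $\mathcal L$ be the union of these knots, and put $M^+=M\setminus\mathcal L$. Let $M_n^+$ be $M_n$ minus open tubular neighbourhoods of the knots in it, shrinking to the knots as $n\to\infty$. Apart from new thickened tori, the gaps of this exhaustion are the manifolds $X_n^+=X_n\cap M^+_{n+1}$.

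\begin{prop}\label{drill}
The $M_n^+$ form a reduced exhaustion showing that $M^+\in\M$. No window of a gap joins $\partial M_n^+$ to $\partial M_{n+1}^+$. If \eqref{div} holds for $M$, it holds for $M^+$.
\end{prop}

\begin{proof}
Call a component of $\Phi_n\cap X_n^+$ a \emph{block}. Its frontier annuli are incompressible. They are boundary incompressible because they join different boundary components. Cutting along them shows that $X_n^+$ is irreducible with incompressible boundary. Hence $M_n^+$ and $M^+$ are irreducible, and $\partial M_n^+$ is incompressible in $M^+$.

Take a system of incompressible tori and essential annuli in $X_n^+$, with boundary on $\partial X_n$, meeting the frontier annuli minimally. A square or annulus cut off in a block is boundary parallel there, by (T4), and could be removed. So the system misses the frontier annuli. Apart from tori parallel to the new boundary tori, it can then be isotoped off $\Phi_n$. A region of parallelism for an annulus or torus has abelian fundamental group, so it contains no component of $\Phi_n$. Thus $X_n^+$ is atoroidal, and
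\begin{equation}\label{annuli}
\begin{gathered}
\text{an embedded essential annulus in $X_n^+$ with boundary on $\partial X_n$}\\
\text{is isotopic off $\Phi_n$ and is essential in $X_n$.}
\end{gathered}
\end{equation}

Now put an incompressible torus of $M_n^+$ in minimal position with the $\partial M_j^+$. It misses their torus components, since no essential annulus beyond such a torus returns to it. If it met some other component, it would be cut into annuli that are essential in the $X_j$, by \eqref{annuli}. This would give a $\Z^2\subset G$ translating along a line of $T$, contrary to Lemma \ref{tree}(a). So it lies in a gap and is boundary parallel. Hence $M_n^+$ is hyperbolizable.

Suppose a window $F\times I$ of $X_n^+$ joins $\partial M_n$ to $\partial M_{n+1}$. Its frontier can be isotoped off $\Phi_n$. It contains no block, since its group contains no $\Z^2$. So $F$ is disjoint from $W_n$. But $F\times I$ is also essential in $X_n$, so $F$ is isotopic into $W_n$. This is impossible, as $\chi(F)<0$. Thus (R2) holds vacuously. Finally, (R1) is clear, and the only new ends and new boundary surfaces are toral.
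\end{proof}

\begin{prop}\label{cover}
Let $V=\bigcup V_n$ and $U=M\setminus V\subset M^+$. Then $U$ is $\pi_1$-injective in $M^+$. Both $U$ and the cover of $M^+$ with group $\pi_1U$ are homeomorphic to $M$.
\end{prop}

\begin{proof}
\textbf{Step 1: an exhaustion adapted to $V$.} For $n\ge2$, attach to $M_n$ the pieces of $V_{n-1}$ that lie in $X_n$, each slightly widened. Compress the boundary outwards as often as possible by adding 2-handles, and cap spheres with balls. Call the result $C_n$.

The compressing discs can be chosen in $\Int M_{n+1}$ and disjoint from $V_n$. Indeed, $\partial M_{n+1}$ is incompressible, and each frontier annulus of $V_n\cap X_n$ is incompressible and has at most one boundary circle on the surface being compressed. So all intersections can be removed by cutting and pasting. A disc inside $\Phi_n$ does not compress its lid.

The boundary of $C_n$ is also incompressible inwards. The group $\pi_1C_n$ is generated by $G_n$ and by elements $t$, one for each attached piece, with $G_n\cap tG_nt^{-1}\ne1$. In an action on a tree with trivial edge stabilizers, $G_n$ fixes a unique vertex, and each $t$ must fix it too. So $\pi_1C_n$ is freely indecomposable.

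The union $V_1\cup\dots\cup V_{n-1}$ is a collar in $C_n$ on the top of $V_{n-1}$, which lies in $\partial C_n$. The rest of $V$ misses $\Int C_n$. Therefore each compact $K_0\subset U\cap\Int C_n$ lies in the interior of a copy $C_n^-\subset U\cap\Int C_n$ of $C_n$, with $C_n\setminus C_n^-$ a collar. It follows that $\pi_1U\to\pi_1M$ is an isomorphism, so $U$ is $\pi_1$-injective in $M^+$. Stretching $C_n^-$ across the collar verifies the hypothesis of Lemma \ref{engulf}, so $U\cong M$.

\smallskip
\textbf{Step 2: the cover.} Let $q\colon\widehat M\to M^+$ be the cover, and regard $U$ as a subset of $\widehat M$. Let $K_0\subset U$ and $K\supset K_0$ be nonempty compact sets, with $K$ connected. Choose $n$ with $q(K)\subset\Int C_n$. Let $Z$ be the component of $q^{-1}(\Int C_n\setminus\mathcal L)$ containing $K$ and $C_n^-$. Then
\[
\pi_1Z=\pi_1(C_n\setminus\mathcal L)\cap\pi_1U .
\]
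The map $\pi_1M^+\to\pi_1M$ is injective on $\pi_1U$. It sends this intersection into $\pi_1C_n$, which is the image of $\pi_1C_n^-$. So $C_n^-$ is a compact core of $Z$.

The exterior of $\mathcal L$ in $C_n$ has incompressible boundary in $M^+$, so it is hyperbolizable. Hence $Z$ is tame \cite{Bo}, and by (T1) the complement of $C_n^-$ in $Z$ is a product. A compactly supported homeomorphism of $Z$, fixing $K_0$, stretches $C_n^-$ over $K$. Lemma \ref{engulf} gives $\widehat M\cong U$.
\end{proof}

\subsection{Eventual acylindricity}

\begin{prop}\label{acyl}
Suppose that $M$ has no doubly peripheral annulus. For each $k$ and all large $m$, the submanifold $M_k^+$ is isotopic in $M_m^+$ into the complement of $\Sigma(M_m^+)$.
\end{prop}

\begin{proof}
Since $M_k^+$ has incompressible boundary and is not an $I$-bundle, it cannot lie inside $\Sigma(M_m^+)$. Frontier tori can be kept near $\partial M_m^+$. So it suffices to isotope the frontier annuli off $M_k^+$.

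Put these annuli in minimal position with the $\partial M_j^+$, $j<m$. As before they miss all the tori, and they are cut into essential annuli in the gaps, which we call \emph{pieces}. Suppose that for infinitely many $m$ some frontier annulus $A^m$ meets $M_k^+$.

\smallskip
\textbf{Claim:} $A^m$ meets a component $S$ of $\partial M_j$, $j<m$, in at most $6g-6$ curves, where $g$ is the genus of $S$.

\smallskip
Otherwise three of the curves are parallel. A lift of $A^m$, with stabilizer $\langle\gamma\rangle$, then crosses three distinct walls $P,\alpha P,\alpha'P$, where $\alpha$ and $\alpha'$ normalize $\langle\gamma\rangle$. The Kleinian group $\langle\gamma,\alpha,\alpha'\rangle$ is abelian. It fixes a vertex of the tree of $M^+$: if it is cyclic, because $\gamma$ does, and otherwise by Lemma \ref{tree}(a). The three walls are equidistant from that vertex. This is impossible, since they lie on a geodesic. The claim follows.

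\smallskip
Mark a piece of $A^m$ that joins $\partial M_k$ to $\partial M_{k+1}$. By Proposition \ref{drill} and (T2), it has finitely many possible isotopy classes. By (T2), each piece leaves finitely many choices for its neighbours. Both boundary curves of $A^m$ are on $\partial M_m$, so the number of pieces on each side of the marked one tends to infinity. A diagonal subsequence gives a bi-infinite chain of pieces whose boundary curves match up to isotopy. By the claim, only finitely many lie in each gap. They fit together to give a proper annulus $A\colon S^1\times\R\to M$.

By \eqref{annuli}, each piece is essential in its gap $X_n$ and may be taken disjoint from $\Phi_n$. So a lift of $A$ follows a geodesic line of $T$, and $A$ is essential. Let $\gamma$ be its core. Neither end of the line is toral. Suppose some $\beta$ crossed $\gamma$ along a ray of this line. By Lemma \ref{tree}(c), $\beta$ would preserve a lifted lid of $\Phi_n$ in $P_n$ for large $n$. That lid would meet every $\gamma$-invariant line in $P_n$, including the boundary of the next piece, a contradiction. By Lemma \ref{dictionary}, $A$ is doubly peripheral, contrary to the hypothesis.
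\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{A length--area estimate}\label{estimate}
In this subsection $M\in\M$ is an open subset of $N=\bH/G$, and the inclusion is a homotopy equivalence. The walls are then properly embedded planes in $\bH$, and we regard their sides as subsets of $\bH$. A wall $P$ with stabilizer $\Gamma$ accumulates exactly on $\Lambda(\Gamma)$, which is connected. For a side $H$ of $P$, put $E(H)=\overline H\cap\CC$. The complement of $E(H)$ is the union of those components of $\Omega(\Gamma)$ that lie on the other side.

\begin{lem}\label{null}
If $H$ is an outer half-space, then $E(H)\ne\CC$, and $E(H)$ is a point if $\partial H$ covers a torus. Let $H^i$ be half-spaces bounded by distinct walls of one level, either pairwise disjoint or all contained in one outer half-space. Then $\diam E(H^i)\to0$.
\end{lem}

\begin{proof}
Let $P\subset\partial\tilde M_n$ be a wall with stabilizer $\Gamma$ and $g(P)\ge2$. By (T1), $\Gamma$ has infinite index in $G_n$. It is not a virtual fibre group of $G$, for otherwise $G_n$ would have finite covolume, whereas $\chi(M_n)<0$. By (K3) and (K4), the convex core of $\bH/\Gamma$ maps properly to $N$. Since the index is infinite, $\Omega(\Gamma)\ne\emptyset$. The last statement is also true when $g(P)=1$.

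Let $H$ be the outer side of $P$, and suppose $E(H)=\CC$. Then the nonempty set $\Omega(\Gamma)$ lies on the side $H$. Its translate by an element of $G_n\setminus\Gamma$ lies on the other side, and so misses $E(H)$. This is a contradiction. For a torus $\Omega(\Gamma)$ is connected, so $E(H)=\Lambda(\Gamma)$ is a point.

By properness, a ball in $\bH$ meets the convex hulls of the limit sets of only finitely many walls of a given level. So the limit set of $\partial H^i$ lies in a round disc whose radius tends to zero. The complement of that disc lies wholly on one side of $\partial H^i$. Under either hypothesis, this side is $H^i$ for only finitely many $i$. For the other $i$, the disc contains $E(H^i)$.
\end{proof}

Write $\lambda_\Delta$ for the density of the hyperbolic metric of a domain $\Delta$. In a simply connected domain, the \emph{angle at $z_0$} of a hyperbolic half-plane is the visual size of its ideal arc.

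\begin{lem}\label{area}
For every $\delta>0$ there is $c>0$ with the following property. Let $z_0\in\Delta'\subset\Delta$, where both domains are simply connected and hyperbolic. Suppose that a half-plane $\Pi$ of $\Delta'$ has angle at least $\delta$ at $z_0$ and has area at most $A$ in the metric of $\Delta$, where $1\le A<\infty$. Then
\[
\log\lambda_{\Delta'}(z_0)-\log\lambda_\Delta(z_0)\ge c/A .
\]
\end{lem}

\begin{proof}
After uniformizing both domains, the inclusion is a univalent map $\varphi\colon\mathbb D\to\mathbb D$ with $\varphi(0)=0$. The left-hand side is $\varepsilon=-\log|\varphi'(0)|$, and it is positive because $A<\infty$. The function $u(z)=\log|z/\varphi(z)|$ is harmonic and nonnegative, with $u(0)=\varepsilon$. For some $\sigma=\sigma(\delta)\le1/2$ and some arc $\Theta$ of length $\sigma$, the half-plane $\Pi$ contains all points $z=(1-t)e^{i\theta}$ with $0<t\le\sigma$ and $\theta\in\Theta$.

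Put $s=16\pi\varepsilon/\sigma$. If $2s>\sigma$, then $\varepsilon>\sigma^2/(32\pi)$ and we are done. Otherwise let $t\in[s,2s]$. By the mean value property, the set of $\theta$ with $u(z)>t/4$ has measure at most $8\pi\varepsilon/s=\sigma/2$. At the other points, Harnack's inequality gives
\[
\Bigl|\frac1z-\frac{\varphi'(z)}{\varphi(z)}\Bigr|=|\nabla u(z)|\le\frac{2u(z)}t\le\frac12 .
\]
At these points $|\varphi'|\ge e^{-u}/2\ge1/3$ and $1-|\varphi|\le t+u\le5t/4$. Hence $2|\varphi'|/(1-|\varphi|^2)\ge1/(4t)$ there. Since $\varphi$ is injective,
\[
A\ge\int_s^{2s}\frac1{16t^2}\cdot\frac\sigma2\,(1-t)\,dt\ge\frac\sigma{128s}=\frac{\sigma^2}{2048\pi\varepsilon}.\qedhere
\]
\end{proof}

Let $\xi$ be an escaping end of $T$ that is not toral. The open sets $O_n=\CC\setminus E(H_n)$ are nonempty and increase with $n$. Fix $z_0\in O_{n_0}$. For $n\ge n_0$, let $\Delta_n$ be the component of $O_n$ containing $z_0$. It is a component of $\Omega(\Gamma_n)$, so it is simply connected. Put
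\[
\Delta=\bigcup_n\Delta_n,\qquad L_n=\{\alpha\in\Gamma_{n+1}:\alpha\Delta_n\cap\Delta_n\ne\emptyset\}.
\]
By \eqref{disjoint}, $L_n$ is the stabilizer of $\Delta_n$ in $J_n$. Call $n$ \emph{$\delta$-good} if some half-plane of $\Delta_n$ has angle at least $\delta$ at $z_0$ and is disjoint from its translates by $L_n\setminus\{1\}$.

\begin{prop}\label{key}
Suppose that $\Delta$ omits more than one point of $\CC$. Then for every $\delta>0$,
\[
\sum_{n\ \delta\text{-good}}\frac1{g(P_{n+1})}<\infty .
\]
Moreover, there is $\delta>0$ such that every $n$ with $L_n$ cyclic is $\delta$-good.
\end{prop}

\begin{proof}
If $n$ is $\delta$-good, its half-plane embeds in $\Omega(\Gamma_{n+1})/\Gamma_{n+1}$. By (K2), its area in $\Delta_{n+1}$ is at most $8\pi g(P_{n+1})$. Lemma \ref{area} gives
\[
\log\lambda_{\Delta_n}(z_0)-\log\lambda_{\Delta_{n+1}}(z_0)\ge\frac{c}{8\pi g(P_{n+1})}.
\]
The sequence $\lambda_{\Delta_n}(z_0)$ is nonincreasing and bounded below by $\lambda_\Delta(z_0)>0$. So the series converges.

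A small disc about $z_0$ in $\Delta_{n_0}$ is disjoint from its translates by $\Gamma_{n_0}\setminus\{1\}$. By \eqref{disjoint}, the same holds for every later $\Gamma_m$. The disc contains a ball of some radius $\eta>0$ about $z_0$ in the metric of $\Delta$. So nontrivial elements of $L_n$ move $z_0$ by at least $\eta$ in $\Delta_n$. If $L_n$ is cyclic, its Dirichlet domain at $z_0$ is the complement of at most two half-planes, each at distance at least $\eta/2$ from $z_0$. Each of these has angle at most $\pi-\delta$, where $\delta=\delta(\eta)>0$. So the Dirichlet domain contains a half-plane of angle at least $\delta$.
\end{proof}

\subsection{The necessary condition}

\begin{thm}\label{necessary}
A hyperbolizable $M\in\M^D$ has no doubly peripheral annulus.
\end{thm}

\begin{proof}
Let $M=N=\bH/G$, and suppose there is such an annulus. By Lemma \ref{dictionary}, its core $\gamma$ fixes a line $\ell\subset T$ with escaping ends $\xi$ and $\xi'$, neither of them toral. We use the notation above for $\xi$, and take $n_0$ so large that $P_n$ lies on $\ell$ for $n\ge n_0$. We first record two facts.

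\smallskip
\textbf{(A)} \emph{An element $\beta$ that crosses $\gamma$ in a wall of $\ell$ fixes only finitely many walls.} By Lemma \ref{tree}(c) and induction, all walls fixed by $\beta$ lie on $\ell$, and $\beta$ crosses $\gamma$ in each. They contain no ray, because both halves of the annulus are peripheral.

\smallskip
\textbf{(B)} \emph{No $\beta\in J_n$ crosses $\gamma$ in $P_n$ or in $P_{n+1}$.} Otherwise the non-abelian group $\langle\beta,\gamma\rangle$ would fix $P_n$ and the next wall. By Lemma \ref{tree}(d) it would fix a ray, contrary to (A).

\smallskip
Apply (K3) to the inner side of $P_n/\Gamma_n$, and let $\mu_n$ be the multicurve. Curves of $\mu_n$, and curves in degenerate pieces, are cores of half-cylinders in $M$; for the latter this is (K4). The corresponding elements fix rays of $T$. By (A), none of them crosses $\gamma$.

\smallskip
\textbf{Case 1: $\gamma$ is loxodromic.} In $P_{n_0}/\Gamma_{n_0}$, the curve $\gamma$ does not cross $\mu_{n_0}$ and is not homotopic into it. So it is a non-peripheral curve in a piece $F$. Some element of $\pi_1F$ crosses it, so $F$ is geometrically finite. Hence $\gamma$ preserves a component of $O_{n_0}$. Choose $z_0$ in that component. Then $\gamma\in L_n$ for all $n\ge n_0$, and $\Delta$ omits both fixed points of $\gamma$.

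The annulus $\Delta/\langle\gamma\rangle$ is essentially embedded in the torus $\Omega(\langle\gamma\rangle)/\langle\gamma\rangle$, so it has finite modulus. Thus $\gamma$ has translation length $\tau>0$ on $\Delta$, and at least $\tau$ on each $\Delta_n$. It moves $z_0$ no farther in $\Delta_n$ than in $\Delta_{n_0}$. So its axis in $\Delta_n$ stays at bounded distance from $z_0$.

By (B) and (K3), no element of $L_n$ has an axis in $\Delta_n$ crossing that of $\gamma$. So on one side of this axis $L_n$ has no limit points. That side is disjoint from its translates, except under the cyclic stabilizer of the axis. The generator of this stabilizer is a root of $\gamma$. It translates by at least $\tau/r$, where $r$ is the index of $\langle\gamma\rangle$ in its maximal cyclic subgroup of $G$. Take a segment of the axis of length $\tau/r$ starting at the point nearest $z_0$. On the chosen side, the strip between the perpendiculars at its endpoints is disjoint from its $L_n$-translates. It contains a half-plane whose angle at $z_0$ is bounded below independently of $n$.

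So all $n\ge n_0$ are $\delta$-good for a single $\delta$. Proposition \ref{key} contradicts \eqref{divray}.

\smallskip
\textbf{Case 2: $\gamma$ is parabolic.} Normalize so that $\gamma(z)=z+1$. Half-spaces far out towards $\xi$ and $\xi'$ are disjoint, and a small horoball at $\infty$ misses their two boundary walls. Exchanging $\xi$ and $\xi'$ if necessary, we may assume that it misses $H_n$ for all $n\ge n_0$.

The cusp of $\gamma$ is then on the inner side of $P_n$, so $\gamma$ preserves a lift of a curve of $\mu_n$. Let $\tilde F_n^\pm\subset P_n$ be the two lifted pieces adjacent to it, and $A_n^\pm$ their stabilizers. Choose the signs so that the end of $\tilde F_n^\pm$ is bordered by the part $\pm\operatorname{Im}z\gg0$ of the horosphere. That end is geometrically finite exactly when $O_n$ contains a set $\{\pm\operatorname{Im}z>\text{const}\}$. The $O_n$ increase. So, after enlarging $n_0$, each sign is either \emph{finite} for all $n\ge n_0$ or \emph{degenerate} for all $n\ge n_0$.

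\smallskip
\textbf{Claim:} If the sign $s$ is degenerate, then $A_m^s\subset\Gamma_n$ whenever $n_0\le n\le m$. Moreover, $J_{n_0}$ is non-abelian and lies in $\Gamma_m$ for all $m\ge n_0$.

\smallskip
Take a connected $A_m^s$-invariant lift $\mathcal E\subset\bH$ of a neighbourhood of the end. By (K4) we can choose it to miss $P_n$. It touches the horoball, so it lies on the inner side of $P_n$. By \eqref{disjoint}, $A_m^s\subset\Gamma_n$.

In particular $A_m^s\subset J_{n_0}$ for $m>n_0$, so $J_{n_0}$ is non-abelian. By Lemma \ref{tree}(d), $J_{n_0}$ fixes a ray that begins with $P_{n_0}$ and the next wall of $\ell$. The group $A_m^s$ fixes this ray and also $P_m$. Its fixed walls form a path, so $P_m$ lies on the ray. This proves the claim.

\smallskip
For each finite sign $s$, choose $z_0$ in the component of $O_{n_0}$ corresponding to $\tilde F_{n_0}^s$. This defines $\Delta_n^s$, $\Delta^s$ and $L_n^s$, and we have $L_n^s\subset J_n\cap A_{n+1}^s$. The domain $\Delta^s$ omits more than one point. Indeed, it misses $\Delta^{-s}$ if $-s$ is finite, and by the claim it misses $\Lambda(J_{n_0})$ if $-s$ is degenerate.

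Fix $n\ge n_0$. If both groups $J_n\cap A_{n+1}^\pm$ were non-cyclic, then $J_n$ would have limit points on both sides of the axis of $\gamma$ in $P_{n+1}$. This contradicts (B). So $J_n\cap A_{n+1}^s$ is cyclic for some $s$. By the claim $s$ is finite, and $L_n^s$ is cyclic. Applying Proposition \ref{key} to each finite sign gives $\sum1/g(P_{n+1})<\infty$, contrary to \eqref{divray}.
\end{proof}

\subsection{Embedding in a hyperbolic manifold}
In the last two subsections $M$ has no doubly peripheral annulus. The symbols $G$, $G_n$ and $T$, and the walls, now refer to $M^+$.

\begin{prop}\label{limit}
There is an embedding of $M^+$ into a complete hyperbolic manifold $N$ that is a homotopy equivalence.
\end{prop}

\begin{proof}
\textbf{Step 1: the holonomy.} Let $\rho_m$ be a discrete faithful representation of $G_m$. By Proposition \ref{acyl} and (K1), for each $k$ the restrictions $\rho_m|_{G_k}$ are bounded up to conjugacy. Conjugate so that $\rho_m|_{G_1}$ is bounded. Conjugation acts properly on the discrete faithful representations of the non-elementary group $G_1$. So the conjugators needed for $G_k$ are bounded, and $\rho_m|_{G_k}$ is itself bounded.

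A diagonal subsequence converges to a representation of $G$. By \cite{Jor} it is discrete and faithful on each $G_k$. It is discrete on $G$, since a non-elementary group is discrete when all its two-generator subgroups are \cite{Jor}. Put $N=\bH/G$, and let $f\colon M^+\to N$ be the resulting homotopy equivalence.

\smallskip
\textbf{Step 2: embedding $M_k^+$.} Choose a compact connected submanifold $Q\subset N$ with $f(M_k^+)\subset\Int Q$, such that no component of $N\setminus Q$ is relatively compact. For large $m$, $Q$ lifts homeomorphically to a submanifold $Q'$ of the cover $q\colon N_m=\bH/G_m\to N$, with $Q'$ containing the marked lift of $f|_{M_k^+}$.

No component $Y$ of $N_m\setminus Q'$ is relatively compact. Otherwise $q(Y)$ would be open and relatively compact, with frontier in $Q$. It would contain points outside $Q$, and hence a whole component of $N\setminus Q$.

A compact core of $N_m$ is homotopy equivalent to $M_m^+$, so it has incompressible boundary. By Proposition \ref{acyl} and (T2), for large $m$ there is a marked embedding $\psi\colon M_k^+\to N_m$. By Lemma \ref{isotopy} we may assume $\psi(\partial M_k^+)\subset\Int Q'$. Then each component of $N_m\setminus Q'$ lies inside the compact set $\psi(M_k^+)$ or misses it, and only the latter is possible. So $\psi(M_k^+)\subset Q'$, and $\psi_k=q\psi$ is a marked embedding into $N$.

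\smallskip
By Lemma \ref{isotopy} we can arrange inductively that $\psi_{k+1}$ extends $\psi_k$. The union is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
By Propositions \ref{cover} and \ref{limit}, $M\cong U$ embeds $\pi_1$-injectively in $N$. Lift it to the cover of $N$ with group $\pi_1U$.
\end{proof}

\subsection{From the embedding to a homeomorphism}

\begin{thm}\label{sufficient}
If $M\in\M^D$ has no doubly peripheral annulus, then $M$ is hyperbolizable.
\end{thm}

\begin{proof}
Regard $M^+$ as an open subset of the manifold $N$ of Proposition \ref{limit}, so that \S\ref{estimate} applies to $M^+$. By Proposition \ref{cover} it is enough to show that $M^+\cong N$. Let $\mathcal H_n$ be the set of outer sides of the boundary walls of $\tilde M_n^+$.

\smallskip
\textbf{Step 1:} \emph{For each $\varepsilon>0$ there is $n$ such that $\diam E(H)<\varepsilon$ for all $H\in\mathcal H_n$.}

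By Lemma \ref{null}, each $\mathcal H_n$ has finitely many members with $\diam E(H)\ge\varepsilon$. Each member of $\mathcal H_{n+1}$ lies in a member of $\mathcal H_n$. If the assertion fails, K\H{o}nig's lemma gives a ray in $T$, inside a member of $\mathcal H_1$, all of whose forward half-spaces have $\diam E\ge\varepsilon$.

By Lemma \ref{null}, this ray has finitely many walls of each level, and its end is not toral. By Proposition \ref{drill} and (T2), every $J_n$ is cyclic, and hence so is every $L_n$. The domain $\Delta$ omits $\bigcap E(H_n)$, which has diameter at least $\varepsilon$. So Proposition \ref{key} contradicts \eqref{divray}.

\smallskip
\textbf{Step 2:} \emph{The hypothesis of Lemma \ref{engulf} holds for $M^+\subset N$.}

We may assume that $K_0=M_k^+$ and that $K\supset M_k^+$ is connected. Take a ball in $\bH$ whose projection contains $K$. Choose $\varepsilon$ so that the convex hull of any subset of $\CC$ of diameter less than $\varepsilon$ misses this ball, and take $n>k$ as in Step 1. Every wall of level $n$ lies in a member of $\mathcal H_n$. So, for each component $S$ of $\partial M_n^+$ of genus at least two, the image in $N$ of the convex core of $\bH/\pi_1S$ misses $K$. The surface $S$ is homotopic into that image. The tori of $\partial M_n^+$ are homotopic deep into cusps. By Lemma \ref{isotopy}, there is a homeomorphism $h$ of $N$, isotopic to the identity, with $h(\partial M_n^+)\cap K=\emptyset$.

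Let $\tilde h$ be the $G$-equivariant lift of $h$. The component $\tilde K\supset\tilde M_k^+$ of the preimage of $K$ is $G_k$-invariant and misses $\tilde h(\partial\tilde M_n^+)$. If it lay in $\tilde h(H)$ with $H\in\mathcal H_n$, then $G_k$ would fix $\partial H$, contrary to Lemma \ref{tree}(b). So $\tilde K\subset\Int\tilde h(\tilde M_n^+)$.

It follows that $K\subset Y=\Int h(M_n^+)$, and that both the inclusion and $h$ are marked embeddings of $M_k^+$ into $Y$. By Lemma \ref{isotopy}, there is a homeomorphism $h'$ with compact support in $Y$ such that $h'h$ is the identity on $M_k^+$. We still have $K\subset h'h(M_n^+)$. This proves Step 2, and Lemma \ref{engulf} gives $M^+\cong N$.
\end{proof}

Theorems \ref{necessary} and \ref{sufficient} together prove Theorem \ref{main}.

\end{document}
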